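\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\title{A short proof of the sufficient condition for the continuity
of permanental processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Marcus and Rosen showed that, under a majorizing measure condition, a
permanental process has a bounded continuous version with an explicit uniform
modulus of continuity. We give a short self-contained proof of their theorem,
with the same constant. Points drawn at random from the majorizing measure
supply finite nets. One application of the Borel--Cantelli lemma and one
telescoping sum then give the version, its boundedness and its modulus of
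continuity together.
\end{abstract}

\section{Introduction}

Let $(G_1,\dots,G_n)$ be a mean zero Gaussian vector with covariance matrix
$U$, and let $\alpha$ be a diagonal matrix with entries
$\alpha_1,\dots,\alpha_n\ge0$. Then
\begin{equation}\label{gauss}
E\exp\Big(-\frac12\sum_{i=1}^n\alpha_iG_i^2\Big)=\det(I+\alpha U)^{-1/2}.
\end{equation}
Permanental processes, which are due to Vere-Jones \cite{VJ}, arise when the
matrix in this formula is no longer required to be a covariance. A nonnegative
process $\theta=\{\theta_x,x\in T\}$ is \emph{permanental with kernel
$\Gamma$} if, for all $x_1,\dots,x_n\in T$ and all such $\alpha$,
\begin{equation}\label{perm}
E\exp\Big(-\frac12\sum_{i=1}^n\alpha_i\theta_{x_i}\Big)
=\det\Big(I+\alpha\{\Gamma(x_i,x_j)\}_{i,j=1}^n\Big)^{-1/2}.
\end{equation}
Their sample paths are of interest because an isomorphism theorem of Eisenbaum
and Kaspi \cite{EK} ties them to the local times of nonsymmetric Markov
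processes.

Every permanental kernel satisfies
\begin{equation}\label{kernel}
\Gamma(x,x)\ge0,\qquad 0\le\Gamma(x,y)\Gamma(y,x)\le\Gamma(x,x)\Gamma(y,y);
\end{equation}
see \cite[p.~135]{VJ} and \cite[Section~1]{MR}. These inequalities are what
gives a meaning to
\begin{equation}\label{d}
d(x,y)=4\sqrt{2/3}\,
\Big(\Gamma(x,x)+\Gamma(y,y)-2\big(\Gamma(x,y)\Gamma(y,x)\big)^{1/2}\Big)^{1/2}.
\end{equation}
We do not assume that $d$ obeys the triangle inequality. Given a probability
measure $\mu$ on $T$, write $B_d(t,u)=\{s\in T:d(s,t)\le u\}$ and
\begin{equation}\label{J}
J_d(\delta)=\sup_{t\in T}\int_0^\delta
\Big(\log\frac1{\mu(B_d(t,u))}\Big)^{1/2}du.
\end{equation}
The same notation is used with other functions in place of $d$.

Our purpose is to give a simpler proof of the following theorem of Marcus and
Rosen \cite[Theorem~1.1]{MR}.

\begin{theorem}\label{main}
Let $\theta$ be a permanental process with kernel $\Gamma$, indexed by a
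separable topological space $T$. Suppose that $d$ is continuous on $T\times T$
and that $\lim_{\delta\to0}J_d(\delta)=0$ for some Borel probability measure
$\mu$ on $T$. Then $\theta$ has a version $\theta'$ with bounded continuous
paths for which, almost surely, there is a $\delta_0(\omega)>0$ such that
\begin{equation}\label{strong}
|\theta'_s-\theta'_t|\le60\Big(\sup_{x\in T}\theta'_x\Big)^{1/2}
J_d\big(d(s,t)/2\big)\qquad\text{whenever }d(s,t)\le\delta_0(\omega).
\end{equation}
In particular, with $0/0$ read as $0$,
\begin{equation}\label{limit}
\lim_{\delta\to0}\ \sup_{d(s,t)\le\delta}
\frac{|\theta'_s-\theta'_t|}{J_d(d(s,t)/2)}
\le60\Big(\sup_{x\in T}\theta'_x\Big)^{1/2}\qquad\text{a.s.}
\end{equation}
\end{theorem}

The modulus stated in \cite{MR} is (\ref{limit}). It is also assumed there that
$\sup_x\Gamma(x,x)<\infty$, which we shall not need. The same proof gives
\cite[Corollary~1.1]{MR}.

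\begin{corollary}\label{cor}
Let $d_1\ge d$ be a pseudometric for which $(T,d_1)$ is separable, and give $T$
the $d_1$ topology. Then Theorem~\ref{main} holds with $d_1$ in place of $d$
throughout.
\end{corollary}

We compare our proof with earlier ones. The continuity theorem in \cite{KMR}
rests on a truncation argument of Barlow. The proof in \cite{MR}, which
acknowledges a simplification suggested by Talagrand, starts instead from the
fact that $\theta^{1/2}$ has subgaussian increments. (This fact is extended to
the other exponents in (\ref{perm}) in \cite{MR18}.) It then has four stages.
Cohn's theorem \cite{Cohn} provides a jointly measurable version. A majorizing
measure theorem provides a continuous version. Heinkel's inequality
\cite{Heinkel} for continuous functions provides a modulus that contains a
random constant. Finally, this constant is removed by showing that either $T$
is essentially finite or $J(\delta)/\delta\to\infty$.

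We keep the starting point, and replace the four stages by one direct argument.
It depends on two observations. First, a finite sample from $\mu$ comes close
to \emph{every} ball of large measure, and this follows from computing a single
expectation. Thus the process need only be examined on a fixed countable set,
and no question of joint measurability arises. Second, the finitely many
exceptions allowed by the Borel--Cantelli lemma are pairs of points at a
positive distance from each other. They are not seen at small scales, so no
random constant enters the modulus. No theorem on sample paths, majorizing
measures or coverings is quoted in the proof.

Section~\ref{basic} contains this argument, for a general process with
subgaussian increments. Section~\ref{proof} applies it to $\theta^{1/2}$.

\section{A basic continuity theorem}\label{basic}

In this section $(T,\rho)$ is a separable pseudometric space and $\mu$ is a
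Borel probability measure on it. We write $B=B_\rho$ and $J=J_\rho$.

\begin{theorem}\label{sub}
Let $X=\{X(t),t\in T\}$ be a real valued process such that
\begin{equation}\label{tail}
P\big(|X(s)-X(t)|>\lambda\rho(s,t)\big)\le2e^{-4\lambda^2},
\qquad s,t\in T,\ \lambda\ge0.
\end{equation}
If $\lim_{\delta\to0}J(\delta)=0$, then $X$ has a version $X'$ for which every
path is bounded and satisfies, for some $\delta_0(\omega)>0$,
\begin{equation}\label{mod}
|X'(s)-X'(t)|\le30\,J\big(\rho(s,t)/2\big)
\qquad\text{whenever }\rho(s,t)\le\delta_0(\omega).
\end{equation}
In particular, the paths of $X'$ are uniformly continuous.
\end{theorem}

\begin{remark}
Results of this type are classical, and there are two established routes to
them. One averages the sample path over balls. It comes from Garsia, Rodemich
and Rumsey \cite{GRR}, Preston \cite{Preston} and Fernique \cite{Fernique}, and
is refined in \cite{Heinkel,KR,Bed06,Bed07}. The other, due to Talagrand
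\cite{T01,T21}, turns the measure into nets or partitions and chains along
them; see also \cite{BDOS}. Recent pointwise bounds obtained in this way, for
processes already known to be continuous, are in \cite{HS}.

Our proof belongs to the second family, and its ingredients have precedents.
The radius function $R$ below is used in \cite[Chapter~3]{T21}. For finite
spaces, sets like the one in Lemma~\ref{net} are known as density nets, and
have been constructed both greedily \cite{CDG} and by sampling \cite{DDP}.
Bounding the mean measure left uncovered by a random sample is the idea of
Rogers' covering argument \cite{Rogers}. Passing to a random small scale after
using the Borel--Cantelli lemma is familiar from L\'evy's modulus for Brownian
motion. What is contributed here is the arrangement of these ideas into a proof
that needs nothing else.
\end{remark}

\begin{lemma}\label{net}
Let $0<p<1$, and let $n$ be a positive integer with $(1-p)^n<p$. There are
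points $a_1,\dots,a_n\in T$ such that, for all $t\in T$ and $r>0$,
\begin{equation}
\mu(B(t,r))\ge p\quad\Longrightarrow\quad\min_{i\le n}\rho(t,a_i)\le3r.
\end{equation}
\end{lemma}

\begin{proof}
Let $R(x)$ be the least $u\ge0$ with $\mu(B(x,u))\ge p$. It exists because the
balls are closed, and $|R(x)-R(y)|\le\rho(x,y)$ by the triangle inequality.
Draw $a_1,\dots,a_n$ independently with law $\mu$, and set
\[
V=\{x\in T:\rho(x,a_i)>R(x)\text{ for all }i\le n\}.
\]
This condition is open in $(x,a_1,\dots,a_n)$, and hence product measurable,
since $T$ is separable. Each $x$ lies in $V$ with probability at most
$(1-p)^n$. By Fubini's theorem $E\mu(V)<p$, so we can fix a draw for which
$\mu(V)<p$.

If $\mu(B(t,r))\ge p$, then $B(t,r)$ contains a point $x\notin V$. Since
$B(x,2r)\supseteq B(t,r)$, we have $R(x)\le2r$. Therefore some $a_i$ is within
$2r$ of $x$, and so within $3r$ of $t$.
\end{proof}

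\begin{proof}[Proof of Theorem~\ref{sub}]
Set $r_k=2^{-k}$ and $h_k(t)=(\log(1/\mu(B(t,r_k))))^{1/2}$. Fix $m$ with
$J(r_m)<\infty$. On $[r_k/2,r_k]$ the integrand that defines $J$ is at least
$h_k(t)$. Hence
\begin{equation}\label{sum}
\sum_{k\ge n}r_kh_k(t)\le2J(r_n)<\infty,\qquad n\ge m,\ t\in T.
\end{equation}

\emph{The nets.} For $j\ge0$, Lemma~\ref{net} applies with $p=e^{-j-1}$ and
$n=\lceil(j+1)e^{j+1}\rceil$, since $(1-p)^n<e^{-pn}\le p$. Let $S_j$ consist
of the points obtained for the indices $0,\dots,j$. The sets $S_j$ increase,
and $|S_j|\le4(j+1)^2e^j$. For each $t\in T$ and $k\ge m$, the lemma lets us
choose
\begin{equation}\label{pi}
\pi_k(t)\in S_{\lfloor h_k^2(t)\rfloor}\qquad\text{with}\qquad
\rho(t,\pi_k(t))\le3r_k.
\end{equation}
All these choices are deterministic.

\emph{The increments on the nets.} Let $A_j$ be the event that
$|X(a)-X(b)|>\frac34\sqrt j\,\rho(a,b)$ for some $a,b\in S_j$. By (\ref{tail}),
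\begin{equation}\label{BC}
\sum_{j\ge0}P(A_j)\le\sum_{j\ge0}2|S_j|^2e^{-9j/4}<\infty.
\end{equation}
Also, (\ref{tail}) shows that $X(a)=X(b)$ almost surely when $\rho(a,b)=0$.
Thus there is an event $\Omega_0$ of probability one on which only finitely
many $A_j$ occur, and on which $X(a)=X(b)$ for all $a,b\in\bigcup_jS_j$ with
$\rho(a,b)=0$.

Fix $\omega\in\Omega_0$. Choose $j_0$ so that no $A_j$ with $j>j_0$ occurs.
Then choose $N\ge m$ so that $10r_N$ is less than every nonzero distance
between points of the finite set $S_{j_0}$. For \emph{every} $j\ge0$ we now
have
\begin{equation}\label{key}
|X(a)-X(b)|\le\tfrac34\sqrt j\,\rho(a,b)
\qquad\text{if }a,b\in S_j\text{ and }\rho(a,b)\le10r_N,
\end{equation}
because both sides vanish when $j\le j_0$.

\emph{The telescoping sum.} Let $k>N$. Since $h_{k-1}(t)\le h_k(t)$, the points
$\pi_{k-1}(t)$ and $\pi_k(t)$ both lie in $S_{\lfloor h_k^2(t)\rfloor}$. They
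are at most $9r_k$ apart, so (\ref{key}) gives
\begin{equation}\label{link}
|X(\pi_k(t))-X(\pi_{k-1}(t))|\le\tfrac{15}2\,r_kh_k(t).
\end{equation}
By (\ref{sum}), the limit $X'(t)=\lim_kX(\pi_k(t))$ exists for every $t\in T$.
We define $X'$ in this way on $\Omega_0$, and put $X'\equiv0$ elsewhere. By
(\ref{tail}) and (\ref{pi}), $X(\pi_k(t))\to X(t)$ in probability, so $X'$ is a
version of $X$.

Return to the fixed $\omega$. By (\ref{link}) and (\ref{sum}),
$|X'(t)-X(\pi_N(t))|\le15J(r_N)$. By (\ref{sum}), $h_N$ is bounded on $T$, so
$\pi_N$ takes only finitely many values. Hence the path is bounded.

Finally, let $n\ge N$ and $\rho(s,t)\le4r_n$. Then $\pi_n(s)$ and $\pi_n(t)$
are at most $10r_n$ apart. Using (\ref{key}) with
$j=\lfloor\max(h_n^2(s),h_n^2(t))\rfloor$, we get
\[
|X(\pi_n(s))-X(\pi_n(t))|\le\tfrac{15}2\,r_n\big(h_n(s)+h_n(t)\big).
\]
Adding the bounds (\ref{link}) for $s$ and for $t$, over all $k>n$, gives
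\begin{equation}\label{final}
|X'(s)-X'(t)|\le\tfrac{15}2\sum_{k\ge n}r_k\big(h_k(s)+h_k(t)\big)\le30J(r_n).
\end{equation}
If $0<\rho(s,t)\le4r_N$, take the $n\ge N$ for which
$2r_n<\rho(s,t)\le4r_n$. If $\rho(s,t)=0$, let $n\to\infty$. In both cases
(\ref{final}) yields (\ref{mod}), with $\delta_0(\omega)=4r_N$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof}

It remains to find a pseudometric $\rho\le d$ for which $\theta^{1/2}$
satisfies (\ref{tail}). This reduction is the one made in
\cite[Section~3]{MR}, and we include its proof. Put
$\Delta_{s,t}=\theta_s^{1/2}-\theta_t^{1/2}$ and
\begin{equation}\label{rho}
\rho(s,t)=\inf\big\{c>0:E\exp(4\Delta_{s,t}^2/c^2)\le2\big\}.
\end{equation}

\begin{lemma}\label{pair}
The function $\rho$ is a pseudometric, $\rho\le d$, and $X=\theta^{1/2}$
satisfies {\rm(\ref{tail})}.
\end{lemma}

\begin{proof}
Fix $s,t\in T$ and let $\gamma=(\Gamma(s,t)\Gamma(t,s))^{1/2}$. By
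(\ref{kernel}), there is a mean zero Gaussian pair $(G_1,G_2)$ with variances
$\Gamma(s,s)$, $\Gamma(t,t)$ and covariance $\gamma$. A $2\times2$ determinant
depends on its off-diagonal entries only through their product. So
(\ref{gauss}) and (\ref{perm}) show that $(\theta_s,\theta_t)$ and
$(G_1^2,G_2^2)$ have the same Laplace transform, and hence the same law. Now
$\big||G_1|-|G_2|\big|\le|G_1-G_2|$, and $G_1-G_2$ has variance
$\frac3{32}d^2(s,t)$. Therefore, for $c>d(s,t)$ and a standard normal $\eta$,
\[
E\exp(4\Delta_{s,t}^2/c^2)\le E\exp(3\eta^2/8)=2.
\]
This proves that $\rho\le d$.

The triangle inequality follows from the convexity of $\exp(4x^2)$, because
$\Delta_{s,u}/(c+c')$ is a convex combination of $\Delta_{s,t}/c$ and
$\Delta_{t,u}/c'$. For $c>\rho(s,t)$, Markov's inequality gives
$P(|\Delta_{s,t}|>\lambda c)\le2e^{-4\lambda^2}$. Letting
$c\downarrow\rho(s,t)$, we obtain (\ref{tail}).
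\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Since $\rho\le d$, and $d$ is continuous and vanishes on the diagonal, the
identity map from $T$ to $(T,\rho)$ is continuous. Hence $(T,\rho)$ is
separable, and $\mu$ restricts to its Borel sets. Moreover
$B_d(t,u)\subseteq B_\rho(t,u)$, so $J_\rho\le J_d$.

Thus Theorem~\ref{sub} applies to $X=\theta^{1/2}$. Set $\theta'=(X')^2$. This
is a version of $\theta$ whose paths are bounded and $\rho$-continuous, and
therefore continuous on $T$. If $d(s,t)\le\delta_0(\omega)$, then also
$\rho(s,t)\le\delta_0(\omega)$, and (\ref{mod}) gives
\[
|\theta'_s-\theta'_t|\le2\sup_{x\in T}|X'(x)|\;|X'(s)-X'(t)|
\le60\Big(\sup_{x\in T}\theta'_x\Big)^{1/2}J_d\big(d(s,t)/2\big).
\]
This is (\ref{strong}), and (\ref{limit}) follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The preceding proof uses only that $d$ dominates $\rho$, is continuous and
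vanishes on the diagonal. All three statements are true of $d_1$.
\end{proof}

\begin{remark}
The application to local times in \cite[Section~6]{MR} also requires that
$\sup_x\theta'_x$ have moments of all orders. The same nets give this. Let $W$
be the least nonnegative number such that
\[
|X(a)-X(b)|\le\big(W+\tfrac34\sqrt j\,\big)\rho(a,b)
\qquad\text{for all }j\ge0\text{ and }a,b\in S_j.
\]
The union bound in (\ref{BC}) shows that $P(W>w)\le Ce^{-4w^2}$ for $w\ge0$,
where $C$ is an absolute constant. Summing over $k>m$ as before, we find that,
almost surely, for all $t\in T$,
\[
|X'(t)|\le|X(\pi_m(t))|+9r_mW+15J_\rho(r_m).
\]
The map $\pi_m$ is deterministic and has finite range, and each $X(a)$ is
distributed as the absolute value of a normal variable. The moments are
therefore finite.
\end{remark}

\end{document}
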